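# The static Lorenz-gauge perturbation of Kerr spacetime for generic bound orbits

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exactly the stationary, axisymmetric part of the first-order Lorenz-gauge metric perturbation of a subextremal Kerr black hole. The source may be a point mass on any non-polar bound geodesic, or any other conserved source with the same symmetries. This part of the field has so far been obtained by matching or fitting vacuum modes. We obtain it throughout the exterior, including the region swept out by the orbit, from three separable scalar equations and quadratures. We prove that it is the only solution with these symmetries that is regular on both horizons and decays at infinity. The completion follows in closed form: the total mass of the perturbation is the particle's mass times its averaged redshift, and the shift in the black hole's spin is an explicit orbit average. The far-field coefficients needed at second order are fixed multiples of the redshift. We also find an $r^{-3}\ln r$ term, and give an explicit transformation to (near) Bondi–Sachs gauge that removes it.

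## I. Introduction

Waveform models for extreme mass-ratio inspirals must be carried to second order in the mass ratio. The second-order source is quadratic in the first-order metric perturbation, which is therefore needed everywhere outside the black hole and in a well-behaved gauge. Leather *et al.* [1] supplied this input for circular equatorial orbits in Kerr spacetime, using Lorenz gauge near the particle and (near) Bondi–Sachs gauge far from it. Cunningham, Dolan and Wardell [2] have since computed the Lorenz-gauge field of eccentric, precessing orbits.

Both calculations take their radiative modes from the sourced reconstruction of Wardell, Kavanagh and Dolan [3]. That method determines the time derivative of the perturbation, so it gives no information about the static part. For second-order work, a treatment of the static part should:

1. determine every amplitude directly from the source;
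2. hold inside the region occupied by the source as well as in vacuum;
3. be regular at the horizon and decay at infinity;
4. give the large-radius behavior exactly.

The existing approaches meet these needs only in part.

- *Matching at a circular orbit* [1, 4]. Static vacuum modes are joined at the orbital radius. Their amplitudes, including the shifts in the black hole's mass and spin, come from a numerical linear system. Reference [1] then finds three far-field coefficients by least squares, and leaves a sourced static reconstruction as an open problem.
- *Fitting on a generic worldline* [2]. The static vacuum modes and completion pieces are fitted to continuity conditions at the particle.
- *Sourced reconstruction in radiation gauge* [5–8]. The Green–Hollands–Zimmerman (GHZ) method covers static sources, but produces stringlike singularities and does not give the Lorenz-gauge field.

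In this work we meet all four requirements. We start from the GHZ solution integrated inward from infinity, as in Refs. [7, 8]; this step is not new. We then make that solution regular at the horizon, solve for the transformation to Lorenz gauge, prove uniqueness, and evaluate the completion and far field.

The boundary conditions are those introduced by Berndtson [9] in Schwarzschild spacetime. The completion of radiation-gauge solutions was treated in Refs. [6, 10, 11]. Our derivation of the Lorenz-gauge completion uses the symplectic identity behind the first law of black hole mechanics [12], which was applied to a corotating companion in Ref. [13]. Stationary Lorenz-gauge modes that are regular on the future horizon alone were classified in Ref. [14].

### A. Conventions and notation

The signature is $(-,+,+,+)$ and $G=c=1$. We call a field *static* if it is invariant under both $\partial_t$ and $\partial_\varphi$. Indices $i,j$ run over the meridional coordinates and $A,B$ over $t,\varphi$. A tensor is $O(r^{-n})$ if its Cartesian components are, with one more power of $1/r$ for each derivative. The particle's mass $\mu$ is included in the perturbation; setting $\mu=M$ gives the normalization of Ref. [1].

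## II. Static perturbations of Kerr spacetime

### A. Background and regular fields

Let $|a|<M$, $\kappa=\sqrt{M^2-a^2}$ and $r_+=M+\kappa$. In Boyer–Lindquist coordinates we write

$$x=\frac{r-M}{\kappa},\quad y=\cos\theta,\quad S=1-y^2,\quad \Delta=\kappa^2(x^2-1),\quad \zeta=r-iay,\quad \Sigma=\zeta\bar\zeta,$$

and $dV=\Sigma\,dr\,dy\,d\varphi$. With $K_1=(r^2+a^2)\partial_t+a\partial_\varphi$ and $K_2=aS\partial_t+\partial_\varphi$, the inverse metric and Kinnersley tetrad are

$$\Sigma g^{-1}=\Delta\partial_r^2+S\partial_y^2-\frac{K_1^2}{\Delta}+\frac{K_2^2}{S}, \tag{1}$$

$$l=\partial_r+\frac{K_1}{\Delta},\qquad n=\frac{K_1-\Delta\partial_r}{2\Sigma},\qquad m=\frac{iK_2-S\partial_y}{\sqrt{2S}\,\bar\zeta}. \tag{2}$$

The reflection $(t,\varphi)\to(-t,-\varphi)$ splits a static tensor into an *even* part, with components $h_{ij}$ and $h_{AB}$, and an *odd* part, with components $h_{iA}$. The linearized Einstein operator $G^{(1)}$ preserves this split.

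A static tensor is *past-regular* if

$$h_{ll},\quad h_{ln},\quad h_{nn},\quad h_{m\bar m},\quad h_{lm}/\sqrt S,\quad h_{nm}/\sqrt S,\quad h_{mm}/S$$

are smooth on $[r_+,\infty)\times[-1,1]$. This means that it is smooth on the axis and the past horizon. It is *regular* if, in addition, $h_{nn}=O(\Delta^2)$ and $h_{nm}=O(\Delta)$. It is then smooth on both horizons and on the bifurcation sphere. The even part of a regular tensor is regular. An even one-form is regular when $\xi_r$ and $\xi_y$ are smooth.

### B. Sources and field equations

A source $T^{\mu\nu}$ is *admissible* if it is static, even, symmetric under $y\to-y$, conserved, and supported in $r_1\le r\le r_2$ with $r_+<r_1\le r_2<\infty$. It may be a distribution, provided it is smooth near the axis.

For a bound geodesic, the harmonic of the stress-energy with all three mode numbers zero is defined by

$$\int T^{\mu\nu}q_{\mu\nu}\,dV=\frac{\mu}{\Upsilon_t}\big\langle\Sigma\,q_{\mu\nu}u^\mu u^\nu\big\rangle_\lambda,\qquad \Upsilon_t=\langle\Sigma u^t\rangle_\lambda, \tag{3}$$

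for static $q_{\mu\nu}$. Here $\langle\cdot\rangle_\lambda$ is the Mino-time average over the orbital torus. It weights the signs of $u^r$, $u^y$ and $y$ equally, so this source is admissible whenever the axial angular momentum is nonzero.

We will need four integrals of the source,

$$E=-\!\int T^t{}_t\,dV,\quad L=\!\int T^t{}_\varphi\,dV,\quad \mathcal M=-\!\int T^\mu{}_\mu\,dV,\quad \mathcal X=\frac12\!\int T^{\mu\nu}\partial_a g_{\mu\nu}\,dV, \tag{4}$$

where $\partial_a$ is taken at fixed $M$ and fixed Boyer–Lindquist coordinates. The equations to be solved are

$$G^{(1)}_{\mu\nu}[h]=8\pi T_{\mu\nu},\qquad Z_\mu[h]:=\nabla^\nu h_{\mu\nu}-\tfrac12\nabla_\mu h^\nu{}_\nu=0. \tag{5}$$

A solution is of *Berndtson type* if it is static, even, symmetric under $y\to-y$, regular away from the source, and $O(r^{-1})$.

### C. The static scalar equation

On static scalars, $\Sigma\Box=\partial_r\Delta\partial_r+\partial_yS\partial_y$. Write $f=\sum_\ell f_\ell(r)P_\ell(y)$, so that $f_0$ is the mean of $f$ over $y$. The regular solution of $\Sigma\Box\chi=f$ has modes

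$$\chi_\ell=-\int_1^\infty P_\ell(x_<)Q_\ell(x_>)f_\ell\,dx',\qquad \partial_r\chi_0=\frac1\Delta\int_{r_+}^r f_0\,dr'. \tag{6}$$

The first formula applies to bounded $f_\ell$ for $\ell\ge1$, and to compactly supported $f_0$. The second applies to any $f_0$.

The kernel has one sign, so $\sup|\chi_\ell|\le\sup|f_\ell|/[\ell(\ell+1)]$. The radial equation then bounds each derivative of $\chi_\ell$ with only polynomial growth in $\ell$. Hence the series converges to a smooth function when $f$ is smooth. Since $P_\ell(x)$ is the only regular homogeneous mode, a bounded regular solution of $\Box\chi=0$ is constant.

### D. Overview of the method

**Theorem.** *Let $T^{\mu\nu}$ be admissible.*

*(a) Equation (5) has exactly one Berndtson-type solution. It is*

$$h=\big[\,2\,\mathrm{Re}\,\mathcal S^\dagger\Psi+c+\dot g^{\rm out}+\mathcal L_{wl}\,g\,\big]^{\rm even}+\mathcal L_\xi g,\qquad \xi=\nu\,dr+d\chi. \tag{7}$$

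*Here $\Psi$, $c$, $w$, $\nu$ and $\chi$ are given by Eqs. (14), (15), (18) and (22). The tensor $\dot g^{\rm out}$ is the variation of the Kerr metric in outgoing coordinates, with $\dot M=\mathcal M$ and $M\dot a+a\dot M=L+\delta J$.*

*(b) The mass and angular momentum of the black hole inside the source are shifted by*

$$\delta M=\mathcal M-E,\qquad \delta J=2a\,\delta M+\frac{2\kappa^2r_+}{M}\,\mathcal X. \tag{8}$$

*(c) As $r\to\infty$,*

$$h_{ll}=\frac{4\mathcal M}{r}+\frac{8M\mathcal M}{r^2}-\frac{32M^2\mathcal M}{3r^3}\ln\frac rM+O(r^{-3}),\qquad h_{m\bar m}=\frac{2\mathcal M}{r}+O(r^{-2}), \tag{9}$$

*while $h_{ln}$ and $h_{lm}$ are $O(r^{-2})$.*

The only partial differential equations to be solved are those for the Weyl scalar $\psi_0$, the trace, and $\chi$. All three separate in Legendre functions. Section III proves existence, first for smooth sources. Section IV proves part (b) and uniqueness, and Sec. V proves part (c).

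## III. Reconstruction

### A. A solution in radiation gauge

Let $\mathcal T$, $\mathcal S$ and $\mathcal O$ be the operators $\mathcal T_0$, $\mathcal S_0$ and $\mathcal O_0$ of Ref. [3], so that $\psi_0=\mathcal Th$. They satisfy [3, 15]

$$\mathcal SG^{(1)}=\mathcal{OT},\qquad G^{(1)}\mathcal S^\dagger=\mathcal T^\dagger\mathcal O^\dagger,\qquad \mathcal T\mathcal S^\dagger\Psi=0,\qquad \mathcal T\,\overline{\mathcal S^\dagger\Psi}=\tfrac14\partial_r^4\bar\Psi, \tag{10}$$

where the last identity is written for static fields.

Both $\mathcal S$ and $\mathcal T$ act only on the $ll$, $lm$ and $mm$ components of a tensor. The images of their adjoints are therefore trace-free and orthogonal to $l$. If $q_{ll}=q_{lm}=0$, then

$$\mathcal Tq=-\frac{\partial_r^2(\bar\zeta q_{mm})}{2\bar\zeta},\qquad \mathcal Sq=-\frac{\partial_r[\zeta^4\partial_r(\bar\zeta q_{mm})]}{2\zeta^4\bar\zeta}. \tag{11}$$

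With $\Theta=S\Psi$ and $N=\partial_y-iK_2/S$, the static reconstruction operator is

$$\begin{aligned}
(\mathcal S^\dagger\Psi)^{\mu\nu}=-\frac1{4\bar\zeta^2}\Big\{&\Big(\Theta_{,yy}+\frac{2ia}{\zeta}\Theta_{,y}\Big)l^\mu l^\nu+\Big(\Theta_{,rr}-\frac2\zeta\Theta_{,r}\Big)N^\mu N^\nu\\
&-2\Big(\Theta_{,ry}-\frac{\Theta_{,y}-ia\Theta_{,r}}{\zeta}-\frac{\Theta_{,y}+ia\Theta_{,r}}{\bar\zeta}\Big)l^{(\mu}N^{\nu)}\Big\}.
\end{aligned} \tag{12}$$

The Teukolsky equation $\mathcal O\psi_0=8\pi\mathcal ST$ becomes

$$\big[\Delta^{-2}\partial_r\Delta^3\partial_r+S^{-2}\partial_yS^3\partial_y\big]\frac{\psi_0}{S}=-\frac{16\pi\Sigma}{S}\,\mathcal ST=:\sum_{\ell\ge2}s_\ell(x)P_\ell''(y).$$

Its regular, decaying solution is

$$\psi_0=-\sum_{\ell\ge2}\frac{SP_\ell''(y)}{D_\ell}\int_1^\infty P_\ell''(x_<)Q_\ell''(x_>)(x'^2-1)^2s_\ell\,dx', \tag{13}$$

where $D_\ell=(\ell-1)\ell(\ell+1)(\ell+2)$. It is $O(r^{-5})$, so we can define

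$$\Psi=\frac23\int_r^\infty(r'-r)^3\,\bar\psi_0(r',y)\,dr',\qquad\text{which gives}\qquad \tfrac14\partial_r^4\bar\Psi=\psi_0. \tag{14}$$

Legendre's equation implies $\partial_r^4(\Delta^2Q_\ell'')=D_\ell Q_\ell''$. For $r>r_2$, $\Psi$ is therefore a sum of the modes $\Delta^2Q_\ell''(x)\,SP_\ell''(y)$. These solve $\mathcal O^\dagger\Psi=0$, and $\mathcal S^\dagger\Psi=O(r^{-3})$.

The GHZ corrector [5, 6] is a real tensor $c$ whose only independent components are $c_{m\bar m}$, $c_{nm}$ and $c_{nn}$. The equations $l^\nu(G^{(1)}_{\mu\nu}[c]-8\pi T_{\mu\nu})=0$ form the hierarchy

$$\begin{aligned}
-\Big(\frac1\Sigma\partial_r\Sigma\partial_r+\frac{4a^2y^2}{\Sigma^2}\Big)c_{m\bar m}&=8\pi T_{ll},\\
-\frac{\bar\zeta}{2r}\,\partial_r\Big[\frac{r^2}{\Sigma^2}\,\partial_r\Big(\frac{\zeta\Sigma}{r}c_{nm}\Big)\Big]&=8\pi T_{lm}-G^{(1)}_{lm}[c^{[1]}],\\
\frac{r^2}{\Sigma^2}\,\partial_r\Big(\frac\Sigma r c_{nn}\Big)&=8\pi T_{ln}-G^{(1)}_{ln}[c^{[2]}].
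\end{aligned} \tag{15}$$

Here $c^{[1]}$ contains only $c_{m\bar m}$, and $c^{[2]}$ contains all components except $c_{nn}$. We integrate inward, with $c=0$ for $r>r_2$. This is a sequence of quadratures, because the first operator annihilates $\zeta/\bar\zeta$ and $\bar\zeta/\zeta$. All coefficients are smooth at $r_+$, so

$$h^{\rm G}:=2\,\mathrm{Re}\,\mathcal S^\dagger\Psi+c$$

is past-regular.

We now check that $h^{\rm G}$ solves all ten equations. The tensor $D=G^{(1)}[h^{\rm G}]-8\pi T$ is conserved and vanishes for $r>r_2$. By Eqs. (10) and (15), $D_{\mu\nu}l^\nu=0$. The remaining components vanish in turn:

1. Since $l$ is geodesic and shear-free, $0=l^\mu\nabla^\nu D_{\mu\nu}=-(2r/\Sigma)D_{m\bar m}$.
2. Since $\mathcal Th^{\rm G}=\psi_0$, we have $\mathcal SD=\mathcal O\psi_0-8\pi\mathcal ST=0$. By Eq. (11) this is a homogeneous radial equation for $D_{mm}$, which vanishes for $r>r_2$. Hence $D_{mm}=0$.
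3. The $m$ and $n$ components of $\nabla^\nu D_{\mu\nu}=0$ are then successive homogeneous first-order radial equations for $D_{nm}$ and $D_{nn}$. These components vanish for the same reason.

### B. Regularity at the horizon

The next result identifies what prevents a past-regular solution from being regular.

Let $q$ be past-regular, with $G^{(1)}[q]$ even. Encode its odd part in the one-form $\mathcal A_i=g_{ij}q^{jA}\partial_A$, which takes values in the space of Killing vectors. A gauge vector $\eta^A(r,y)\partial_A$ changes $\mathcal A$ by $d\eta$.

The odd Einstein equations state that the two twist scalars

$$\Sigma^{-1}\Delta S\,g_{AB}\big(\partial_r\mathcal A^B_y-\partial_y\mathcal A^B_r\big)$$

are constant. They vanish on the axis, so

$$\partial_r\mathcal A_y=\partial_y\mathcal A_r. \tag{16}$$

This is the linearized circularity theorem [16].

Define smooth real functions $v_1,v_2$ by $-(q_{n\bar m}m+q_{nm}\bar m)=v_1S\partial_y+v_2K_2$. Expanding $q$ in the tetrad (2) gives

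$$\mathcal A_r=\frac{\Sigma q_{nn}}{\Delta^2}K_1+\frac{\Sigma v_2}{\Delta}K_2+\text{smooth},\qquad \mathcal A_y=\frac{\Sigma v_1}{\Delta}K_1+\text{smooth}. \tag{17}$$

Let $R[q]$ be the coefficient of $(r-r_+)^{-1}$ in $\mathcal A_r$. A radial derivative contains no such term, so Eq. (16) shows that $R[q]$ is independent of $y$. It is therefore a single Killing vector.

**Lemma 1.** *Let $F(r)$ be smooth, equal to one near $r_+$ and zero for $r\ge r_1$. If $R[q]=0$, then $q+\mathcal L_{wl}\,g$ is regular for*

$$w=\frac{F\,\Sigma\,q_{nn}}{2(r-M)}. \tag{18}$$

*Proof.* The added term is past-regular. It changes $\mathcal A$ by $d(wK_1/\Delta)$, which leaves $R$ unchanged. Its $nn$ component is $(\Delta/\Sigma)\partial_rw-w\,\partial_r(\Delta/\Sigma)$, which equals $-q_{nn}$ at $r_+$.

For the new tensor, $\mathcal A_r$ thus has at most a simple pole, and its residue is zero. So $\mathcal A_r$ is smooth. Since $K_1$ and $K_2$ are linearly independent, Eq. (17) gives $q_{nn}=O(\Delta^2)$ and $v_2=O(\Delta)$. By Eq. (16), $\partial_r\mathcal A_y$ is smooth, so $v_1=O(\Delta)$. ∎

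It remains to cancel $R[h^{\rm G}]$. Let $\dot g=\dot M\partial_Mg+\dot a\,\partial_ag$ in Boyer–Lindquist coordinates. The outgoing coordinates are $u=t-r_*$ and $\varphi-r_\sharp$, where $\partial_r(r_*\partial_t+r_\sharp\partial_\varphi)=K_1/\Delta$.

The same variation at fixed outgoing coordinates, $\dot g^{\rm out}$, is past-regular. Its even part is $\dot g$, and its $\mathcal A_r$ is the variation of $K_1/\Delta$. Hence $R[\dot g^{\rm out}]$ is the variation of the residue $(Mr_+/\kappa)\partial_t+(a/2\kappa)\partial_\varphi$. Writing $R[\dot g^{\rm out}]=(Mr_+/\kappa)Y$, we find

$$Y=\partial_t\quad\text{for }(\dot M,\dot a)=(M,a),\qquad Y=\frac{M(2a\partial_t+\partial_\varphi)}{2\kappa^2r_+}\quad\text{for }(\dot M,\dot a)=(0,1). \tag{19}$$

These two vectors are independent. Exactly one pair $(\dot M,\dot a)$ therefore gives $R[q]=0$ for $q=h^{\rm G}+\dot g^{\rm out}$. Section IV A evaluates this pair.

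With that choice,

$$h^0:=[\,q+\mathcal L_{wl}\,g\,]^{\rm even}$$

is a regular, even solution of the Einstein equation. For $r>r_2$ it equals $\dot g+[2\,\mathrm{Re}\,\mathcal S^\dagger\Psi]^{\rm even}$.

### C. Transformation to Lorenz gauge

Let $\mathsf h^0$ be the trace of $h^0$. Let $\mathsf h$ be the regular, decaying solution of

$$\Box\mathsf h=16\pi T^\mu{}_\mu, \tag{20}$$

given by Eq. (6). It will be the trace of the final field. Define the regular even one-form

$$W_\mu=\nabla^\nu h^0_{\mu\nu}-\nabla_\mu\mathsf h^0+\tfrac12\nabla_\mu\mathsf h. \tag{21}$$

The divergence of its first two terms is the linearized Ricci scalar, $-8\pi T^\mu{}_\mu$. By Eq. (20),

$$\Sigma\nabla^\mu W_\mu=\partial_r(\Delta W_r)+\partial_y(SW_y)=0.$$

Averaging over $y$ shows that the mean of $\Delta W_r$ is constant. It vanishes at $r_+$, so $W_r$ has zero mean at every radius. We can therefore solve, in order,

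$$\partial_y(S\partial_y\beta)=W_r,\qquad \partial_y\nu=-\Sigma\,\partial_y\beta,\qquad \Sigma\Box\chi=\tfrac12\Sigma(\mathsf h-\mathsf h^0)-\partial_r(\Delta\nu), \tag{22}$$

taking $\beta$ and $\nu$ to have zero mean. The first equation amounts to dividing each Legendre mode by $-\ell(\ell+1)$. The second is a quadrature, and the third is solved by Eq. (6).

We claim that $h=h^0+\mathcal L_\xi g$, with $\xi=\nu\,dr+d\chi$, is in Lorenz gauge. For any even one-form $\xi$, put $B=\Sigma^{-1}\Delta S(\partial_r\xi_y-\partial_y\xi_r)$. Ricci-flatness gives $Z[\mathcal L_\xi g]=\Box\xi$, with

$$\Sigma(\Box\xi)^r=\Delta\partial_r(\nabla\!\cdot\!\xi)-\partial_yB,\qquad \Sigma(\Box\xi)^y=S\partial_y(\nabla\!\cdot\!\xi)+\partial_rB. \tag{23}$$

For our $\xi$, Eq. (22) gives $\nabla\!\cdot\!\xi=\frac12(\mathsf h-\mathsf h^0)$ and $B=\Delta S\partial_y\beta$. Therefore

$$\Sigma Z^r[h]=\Delta W_r-\partial_yB=0,\qquad \Sigma Z^y[h]=SW_y+\partial_rB.$$

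The last expression vanishes on the axis, and its $y$ derivative is $\Sigma\nabla^\mu W_\mu=0$. It therefore vanishes everywhere. Finally, $Z_A[h]=0$ because $h$ is even.

We must still check the growth at infinity. Every step commutes with $y\to-y$, so only even $\ell$ occur in Eq. (22). At large $r$, $h^0$ and $\mathsf h$ are power series in $1/r$ with spherically symmetric leading terms. The $r^{-2}$ term of $W_r$ is thus independent of $y$, and it vanishes because the mean does.

It follows that $W_r$ and $\beta$ are $O(r^{-3})$, and $\nu=O(r^{-1})$. The source for $\chi$ is a constant multiple of $r$ plus $O(1)$, so Eq. (6) applies. It gives $\partial_r\chi_0=O(1)$ and $\chi-\chi_0=O(1)$. Hence $\xi$ is regular and $\mathcal L_\xi g=O(r^{-1})$. This proves existence for smooth sources.

### D. Distributional sources

Each step above is a differentiation, a radial or angular integration, or a Legendre sum. Each is defined for an admissible distribution, whose Legendre coefficients grow at most polynomially.

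The fields $\Psi$ and $c$ now contain strings that run from the source to the horizon. For $r<r_1$, however, all fields remain smooth in $r$ with values in distributions on the sphere. Lemma 1 uses only Taylor expansion in $r$, so it still applies. Thus $h$ solves Eq. (5) as a distribution.

The strings cancel in $h$. In vacuum, Eq. (5) implies

$$\Box h_{\mu\nu}+2R_\mu{}^\alpha{}_\nu{}^\beta h_{\alpha\beta}=0,$$

which is elliptic on static tensors for $r>r_+$. So $h$ is smooth there, away from the source. Appendix A extends this conclusion to $r=r_+$.

## IV. Completion

### A. Mass and angular momentum

Let $h$ be a Berndtson-type solution, and let $p$ be a static vacuum perturbation. Self-adjointness of $G^{(1)}$ gives

$$\frac1{16\pi}\big(p\cdot G^{(1)}[h]-h\cdot G^{(1)}[p]\big)=\nabla_\mu j^\mu,$$

where the symplectic current $j^\mu$ is bilinear in $h$ and $p$ and contains one derivative [12]. Its flux $\mathcal F(r)=\oint\Sigma j^r\,dy\,d\varphi$ obeys

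$$\mathcal F(\infty)-\mathcal F(r_+)=\frac12\int T^{\mu\nu}p_{\mu\nu}\,dV. \tag{24}$$

Take any variation $(\dot M,\dot a)$, with $Y$ as in Eq. (19). The tensor $\mathcal L_{uY}g$ is static and past-regular, and has $R=-(Mr_+/\kappa)Y$. Lemma 1 therefore applies to $\dot g^{\rm out}+\mathcal L_{uY}g$. Taking the even part of the result, we obtain a regular vacuum perturbation

$$p=\dot g+\mathcal L_{tY}g+\mathcal L_{w\partial_r}g.$$

Both $h$ and $p$ are smooth at the bifurcation sphere, where $dr=0$. Hence $\mathcal F(r_+)=0$.

At infinity, the $\dot g$ term has flux $O(r^{-1})$ and the $w$ term is absent. For a gauge perturbation $\mathcal L_Xg$ in vacuum, $j^\mu$ is the divergence of a two-form linear in $X$ and $\nabla X$ [12]. For $X=tY$, this two-form is $t$ times the two-form for $Y$, plus a static term. The flux is then the Abbott–Deser charge [17] of $h$ associated with $Y$:

$$\mathcal F(\infty)=-Y^t(E+\delta M)+Y^\varphi(L+\delta J).$$

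On the right of Eq. (24), the $w$ term drops out because $T^{\mu\nu}$ is conserved. The term $\mathcal L_{tY}g$ contributes $-Y^tE+Y^\varphi L$, which is the jump in this charge across the source. We are left with

$$-Y^t\,\delta M+Y^\varphi\,\delta J=\frac12\int T^{\mu\nu}\dot g_{\mu\nu}\,dV. \tag{25}$$

For $(\dot M,\dot a)=(M,a)$, dimensional analysis gives $\dot g=2g-\mathcal L_{t\partial_t+r\partial_r}g$. The right side of Eq. (25) is then $E-\mathcal M$, so $\delta M=\mathcal M-E$. For $(\dot M,\dot a)=(0,1)$ the right side is $\mathcal X$, which gives the second formula in Eq. (8).

The total charges are therefore $\mathcal M$ and $\mathcal J:=L+\delta J$. In Eq. (7) they are carried entirely by $\dot g$, because $\mathcal S^\dagger\Psi=O(r^{-3})$ and gauge terms carry no charge. This identifies the parameters chosen in Sec. III B with those stated in the theorem.

### B. The first two orders at large radius

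**Lemma 2.** *For every $\epsilon>0$, a Berndtson-type solution has the expansion*

$$\begin{aligned}
h={}&\Big(\frac{2\mathcal M}{r}-\frac{2M\mathcal M}{r^2}\Big)dt^2+\Big(\frac{2\mathcal M}{r}+\frac{2M\mathcal M}{r^2}\Big)dr^2\\
&+\Big(\frac{2\mathcal M}{r}+\frac{4M\mathcal M}{r^2}\Big)r^2(d\theta^2+S\,d\varphi^2)-\frac{4\mathcal JS}{r}\,dt\,d\varphi+O(r^{-3+\epsilon}).
\end{aligned} \tag{26}$$

*Proof.* In Cartesian components, the Lorenz-gauge wave operator is the flat Laplacian plus corrections of relative order $1/r$. The leading correction is independent of $a$.

The flat multipole expansion first gives $h_{\mu\nu}=C_{\mu\nu}/r+O(r^{-2+\epsilon})$, with constant $C_{\mu\nu}$. The gauge condition leaves only the $tt$ component of its trace reverse, and the total mass fixes that component.

Iterating once shows that the $r^{-2}$ term is that of a Schwarzschild solution with the same leading term, plus a flat dipole. Symmetry under spatial inversion excludes dipoles in the $tt$ and spatial components. Evenness and axisymmetry leave only the $t\varphi$ dipole, which is fixed by $\mathcal J$.

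For $a=0$, we have $Z_r[\partial_Mg]=2/[r(r-2M)]$. By Eq. (23), $\partial_Mg+\mathcal L_{b\partial_r}g$ is in Lorenz gauge if

$$r^{-2}\partial_r(r^2b)=-M^{-1}\ln(1-2M/r).$$

Thus $b=1+2M/r+O(r^{-2}\ln r)$. Expanding this solution and multiplying by $\mathcal M$ gives the diagonal terms in Eq. (26). ∎

### C. Uniqueness

Let $h$ be a Berndtson-type solution with $T^{\mu\nu}=0$. Section IV A shows that $\mathcal M=\mathcal J=0$, so Lemma 2 gives $h=O(r^{-3+\epsilon})$. Its Weyl scalar is regular and decays. Each radial mode is a multiple of $P_\ell''(x)$, which does not decay, so $\psi_0=0$.

For a static gauge vector $\xi$,

$$(\mathcal L_\xi g)_{ll}=2\partial_r\xi_l,\qquad (\mathcal L_\xi g)_{lm}=\bar\zeta\,\partial_r(\xi_m/\bar\zeta)+\cdots,\qquad (\mathcal L_\xi g)_{ln}=\partial_r\xi_n+\cdots.$$

In each case the omitted terms involve only components of $\xi$ that appear earlier in the list. Integrating from infinity, we find a past-regular $\xi=O(r^{-2+\epsilon})$ such that $h'=h-\mathcal L_\xi g$ is orthogonal to $l$.

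The field $h'$ is $O(r^{-3+\epsilon})$. Equation (11) and $\psi_0=0$ then force $h'_{mm}=0$. The remaining components obey the homogeneous form of Eq. (15). None of its nonzero solutions decays faster than $r^{-2}$, so $h'=0$.

Thus $h=\mathcal L_\xi g$. Since $h$ is even, we may replace $\xi$ by $\xi^r\partial_r+\xi^y\partial_y$. The component $h_{ll}=2\partial_r(\Sigma\xi^r/\Delta)$ is bounded, so $\xi^r=O(\Delta)$ and $\xi$ is regular.

The gauge condition is now $\Box\xi=0$. Hence $\nabla\!\cdot\!\xi$ is a regular, decaying harmonic function, and vanishes. Equation (23) makes $B$ constant, and $B=0$ on the axis. So $\xi=d\chi$, with $\chi$ regular, bounded and harmonic. Then $\chi$ is constant and $h=0$.

## V. Bondi–Sachs transformation

### A. The logarithmic term

Contracting Eq. (26) with the tetrad gives all of part (c) except the behavior of $h_{ll}$ at order $r^{-3}$.

At large $r$, every ingredient of Eq. (7) other than $\chi$ is a pure power series. For the modes $\ell\ge2$ of $\chi$, the operator $\Sigma\Box$ is nonresonant at orders $r^0$, $r^{-1}$ and $r^{-2}$. Their logarithms therefore begin at order $r^{-3}$ in $\chi$, and at order $r^{-5}$ in $h$. Only $\chi_0$ remains.

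By Eqs. (6) and (22), $\Delta\partial_r\chi_0$ is the radial integral of the mean of $\frac12\Sigma(\mathsf h-\mathsf h^0)$. A logarithm arises only from the $1/r$ term of this mean. For $r>r_2$ we have $\Sigma\mathsf h^0=4a\dot a\,y^2$, which has no such term.

The mean of $\Sigma\mathsf h$ is $(r^2+a^2/3)\mathsf h_{\ell=0}+\frac2{15}a^2\mathsf h_{\ell=2}$. Here $\mathsf h_{\ell=2}=O(r^{-3})$, and Eq. (20) gives

$$\mathsf h_{\ell=0}=\frac{4\mathcal M}{\kappa}Q_0(x)=4\mathcal M\Big(\frac1r+\frac M{r^2}+\frac{4M^2-a^2}{3r^3}+\cdots\Big).$$

The spin cancels, and the required coefficient is $\frac83M^2\mathcal M$. Through order $r^{-3}$, the only logarithms in $h$ are thus those generated by the gauge vector

$$\xi_{\log}=\frac{8M^2\mathcal M}{3r^2}\ln\frac rM\;\partial_r. \tag{27}$$

Its contribution to $h_{ll}$ is the logarithm in Eq. (9). This completes the proof of the theorem.

### B. Gauge vector

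A well-behaved second-order Teukolsky source is ensured by the conditions [1, 18, 19]

$$h_{\mu\nu}=O(r^{-1}),\qquad h_{ln},\ h_{lm},\ h_{m\bar m}=O(r^{-2}),\qquad h_{ll}=O(r^{-3}). \tag{28}$$

For every admissible source, they are satisfied by $h+\mathcal L_\Xi g$ with

$$\Xi=\mathcal M\Big(2\ln\frac rM-\frac{4M}{r}\Big)\partial_t-\mathcal M\,l-\xi_{\log}. \tag{29}$$

To see this, consider the three terms separately.

- The first adds exactly $-4\mathcal M/r-8M\mathcal M/r^2$ to $h_{ll}$. It adds nothing to $h_{ln}$ or $h_{m\bar m}$, and $O(r^{-2})$ to $h_{lm}$.
- The second adds $-2\mathcal Mr/\Sigma$ to $h_{m\bar m}$, and nothing to any component with an $l$ index.
- The third removes the logarithm.

Each term contributes $O(r^{-1})$ to the other components. Multiplying $\Xi$ by a radial transition function, as in Ref. [1], leaves the field in Lorenz gauge near the particle.

The three coefficients fitted in Ref. [1] can now be read off from Eq. (9). In the notation of that paper,

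$$h^{(1,1)}_{ll,00}=4\sqrt{4\pi}\,\mathcal M,\qquad h^{(1,2)}_{ll,00}=8\sqrt{4\pi}\,M\mathcal M,\qquad h^{(1,1)}_{m\bar m,00}=2\sqrt{4\pi}\,\mathcal M. \tag{30}$$

Equation (29) agrees with their gauge vector at the orders they retain. The extra terms are needed for Eq. (28) to hold without logarithms. Their truncated vector leaves the $r^{-3}\ln r$ term in $h_{ll}$, and introduces a term $4M\mathcal M\,r^{-2}\ln r$ in $h_{m\bar m}$.

## VI. Results

### A. Generic bound orbits

Let $\mathcal E$ and $\mathcal L_z$ be the specific energy and angular momentum of the geodesic. Equation (3) gives $E=\mu\mathcal E$, $L=\mu\mathcal L_z$, and

$$\mathcal M=\mu z,\qquad \delta M=\mu(z-\mathcal E), \tag{31}$$

where $z=\langle\Sigma\rangle_\lambda/\Upsilon_t$ is the time average of $d\tau/dt$.

To evaluate $\mathcal X$, put $P=\mathcal E(r^2+a^2)-a\mathcal L_z$. Equation (1) gives

$$\Sigma(g^{\mu\nu}u_\mu u_\nu+1)=\Delta u_r^2-\frac{P^2}{\Delta}+Su_y^2+\frac{(\mathcal L_z-a\mathcal ES)^2}{S}+\Sigma.$$

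Differentiate this with respect to $a$ at fixed $u_\mu$, and use $u^\mu u_\mu=-1$. With the radial potential $V_r=(\Delta u_r)^2$, the result is

$$\mathcal X=-\frac{\mu}{\Upsilon_t}\Big\langle\frac{a(V_r+P^2)}{\Delta^2}+\frac{(\mathcal L_z-2a\mathcal E)P}{\Delta}-\mathcal E(\mathcal L_z-a\mathcal E)+a(1-\mathcal E^2)y^2\Big\rangle_\lambda. \tag{32}$$

Each term depends on $r$ alone or on $y$ alone. The completion therefore requires only one-dimensional averages over the background geodesic.

### B. Circular equatorial orbits

For an orbit of radius $r_p$ and frequency $\Omega$,

$$z^2=1-\Omega^2(r_p^2+a^2)-\frac{2M}{r_p}(1-a\Omega)^2. \tag{33}$$

Here $z=1/u^t=\mathcal E-\Omega\mathcal L_z$ and $\mathcal X=-\mu\,\partial_az$, with $r_p$ and $\Omega$ held fixed. Using $1-a\Omega=\Omega\,r_p^{3/2}/\sqrt M$, we obtain

$$\delta M=-\mu\Omega\mathcal L_z,\qquad \delta J=-2\mu a\Omega\mathcal L_z+\frac{2\mu\kappa^2r_+}{M}\,u^t\Omega^2\big(a-2\sqrt{Mr_p}\big). \tag{34}$$

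For $\mu=M$, the two amplitudes that Ref. [1] computes numerically are thus $c^{\rm(D)}_{\rm Bernd}=-\Omega\mathcal L_z$ and $c^{\rm(F)}_{\rm Bernd}=\mathcal X$. At $a=0$, Eq. (34) reduces to their value $\delta J=-8\mathcal L_zM^4/r_p^3$.

Their published numbers also allow a check by hand at nonzero spin. For $\mu=M$, $a=0.6M$ and $r_p=8M$, Eqs. (33) and (34) give

$$z=0.80215719,\qquad \delta M=-0.14087229\,M,\qquad \delta J=-0.19596840\,M^2.$$

Equation (33) is stationary in $r_p$ at fixed $\Omega$. The resulting change in the background redshift is

$$\partial_Mz\,\delta M+\partial_Jz\,\delta J=0.01953043.$$

In Ref. [1] this same quantity equals $-\frac12z\,h^{\rm R}_{uu}-\tilde z_1$. Their Table I lists $h^{\rm R}_{uu}=-0.29754101$ and $\tilde z_1=0.099806901$, which also give $0.01953043$.

## VII. Conclusion

We have solved the static Lorenz-gauge equations on Kerr spacetime for every admissible source, with no amplitude left to be matched or fitted. Equation (7) supplies the harmonic that the sourced reconstruction of Ref. [3] omits, for eccentric and inclined orbits as well as circular ones. Equations (8) and (29) give the completion and the static far-zone gauge vector in closed form. They can be used directly in the calculations of Refs. [1, 2], independently of the rest of the construction.

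The work is analytical, and Eq. (7) has not been implemented numerically. For a point mass, an implementation will have to respect the cancellation of strings described in Sec. III D. We have not treated exactly polar orbits, whose source reaches the axis. Nor have we treated the additional zero-frequency harmonics that appear on orbital resonances, which in general lack the symmetries assumed here.

## Appendix A: Smoothness at the horizon for distributional sources

Let $\Omega_H$ and $\kappa_H$ be the angular velocity and surface gravity of the horizon. Set $t=-i\tau$ and $\varphi=\phi+\Omega_Ht$, and give $\tau$ period $2\pi/\kappa_H$. The region $r_+\le r<r_1$ becomes a disk times $S^2$, with $r=r_+$ at the center of the disk. Equation (1) defines a smooth complex metric on this manifold.

Up to terms that contain a factor $\partial_\tau$ or $\partial_\phi$ and are smooth, $\Sigma g^{-1}$ equals

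$$\Delta\partial_r^2+\frac{(r^2+a^2)^2}{\Delta}\partial_\tau^2+S\partial_y^2+\frac1S\partial_\phi^2,$$

which is a smooth Riemannian inverse metric. On static tensors, covariant derivatives along $\partial_\tau$ and $\partial_\phi$ act algebraically. The Lorenz-gauge wave operator therefore agrees on such tensors with an elliptic operator that has smooth coefficients.

The field $h$ of Sec. III D satisfies $h_{nn}=O(\Delta^2)$ and $h_{nm}=O(\Delta)$. It thus defines a tensor that is smooth on the disk, with values in distributions on $S^2$. It solves the wave equation away from the center, and by continuity at the center as well. Elliptic regularity makes it smooth.

By Whitney's theorem on even functions [20], the coefficients of a smooth rotation-invariant tensor are smooth functions of the squared distance from the center, and hence of $r$. So $h$ is regular in the sense of Sec. II A.

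## References

[1] B. Leather *et al.*, "Kerr metric perturbations for second-order self-force theory," arXiv:2611.03888.

[2] K. Cunningham, S. R. Dolan and B. Wardell, "Gravitational self-force in Lorenz gauge on Kerr spacetime: Precessing and eccentric bound orbits," arXiv:2612.31488.

[3] B. Wardell, C. Kavanagh and S. R. Dolan, Class. Quant. Grav. **42**, 205007 (2025), arXiv:2406.12510.

[4] S. R. Dolan, L. Durkan, C. Kavanagh and B. Wardell, Class. Quant. Grav. **41**, 155011 (2024), arXiv:2306.16459.

[5] S. R. Green, S. Hollands and P. Zimmerman, Class. Quant. Grav. **37**, 075001 (2020), arXiv:1908.09095.

[6] V. Toomani *et al.*, Class. Quant. Grav. **39**, 015019 (2022), arXiv:2108.04273.

[7] S. Hollands and V. Toomani, Class. Quant. Grav. **43**, 055001 (2026), arXiv:2405.18604.

[8] M. Casals, S. Hollands, V. Toomani and P. Zimmerman, "Metric reconstruction in a Bondi-like gauge," arXiv:2611.06367.

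[9] M. V. Berndtson, Ph.D. thesis, University of Colorado (2007), arXiv:0904.0033.

[10] C. Merlin *et al.*, "Completion of metric reconstruction for a particle orbiting a Kerr black hole," arXiv:1609.01227.

[11] D. Bini and A. Geralico, "Gauge-fixing for the completion problem of reconstructed metric perturbations of a Kerr spacetime," arXiv:1908.03191.

[12] V. Iyer and R. M. Wald, Phys. Rev. D **50**, 846 (1994).

[13] S. E. Gralla and A. Le Tiec, "Thermodynamics of a black hole with moon," arXiv:1210.8444.

[14] L. Andersson, D. Häfner and B. F. Whiting, "Mode analysis for the linearized Einstein equations on the Kerr metric: the large $\mathfrak a$ case," arXiv:2207.12952.

[15] R. M. Wald, Phys. Rev. Lett. **41**, 203 (1978).

[16] B. Carter, J. Math. Phys. **10**, 70 (1969).

[17] L. F. Abbott and S. Deser, Nucl. Phys. B **195**, 76 (1982).

[18] A. Spiers, A. Pound and J. Moxon, Phys. Rev. D **108**, 064002 (2023), arXiv:2305.19332.

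[19] A. Spiers, A. Pound and J. Moxon, "The Bondi–Sachs gauge, BMS frames, and memory in black hole perturbation theory," arXiv:2606.24816.

[20] H. Whitney, Duke Math. J. **10**, 159 (1943).
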